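# Equivalence trees for almost free abelian groups: the optimal bound and the role of CH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eklof, Foreman and Shelah proved that, under PFA, $\aleph_1$-separable groups of cardinality $\aleph_1$ are classified by the Ehrenfeucht–Fraïssé game of length $\omega^2+\omega$. They also proved a non-structure theorem for these groups under $\diamondsuit$. We lower $\omega^2+\omega$ to the optimal value $\omega\cdot2$, and we show that this classification is consistent with GCH. We strengthen the non-structure theorem to non-embeddability and derive it from a hypothesis strictly weaker than $\diamondsuit$. Finally, we answer their question about $\aleph_1$-free groups: CH alone implies non-structure, even for strongly $\aleph_1$-free groups.

## 1. Introduction

All groups are abelian. A group $A$ is:

- *$\aleph_1$-free* if its countable subgroups are free;
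- *strongly $\aleph_1$-free* if, in addition, every countable subset lies in a countable subgroup $K$ with $A/K$ $\aleph_1$-free;
- *$\aleph_1$-separable* if every countable subset lies in a countable free direct summand.

The game $\mathrm{EF}_\alpha(A,B)$ has $\alpha$ rounds. In each round $\forall$ picks an element of one group and $\exists$ picks an element of the other. Player $\exists$ wins if the resulting correspondence extends to an isomorphism of the generated subgroups. In the game associated with a tree $T$, player $\forall$ must also pick, in each round, a node above all his earlier nodes. That game ends when he cannot do so. We write $A\equiv^\alpha B$, respectively $A\equiv^TB$, if $\exists$ has a winning strategy.

A *bounded tree* is a nonempty tree of cardinality at most $\aleph_1$ with no uncountable branch. The size restriction is implicit in [EFS], where nodes are identified with countable ordinals.

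### Previous results

Hyttinen and Tuuri [HT] proved from CH that there is a linear order of size $\aleph_1$ which no bounded tree characterizes up to isomorphism. Mekler and Oikkonen [MO] transferred this to $p$-groups. For almost free groups of cardinality $\aleph_1$, the best results known to me are those of Eklof, Foreman and Shelah.

- **[EFS, Theorem 2].** Under PFA, any two $(\omega^2+\omega)$-equivalent $\aleph_1$-separable groups of cardinality $\aleph_1$ are isomorphic.
- **[EFS, Theorem 8].** Under $\diamondsuit$, there is an $\aleph_1$-separable group $A$ such that for every bounded tree $T$ some $\aleph_1$-separable $B_T$ satisfies $A\equiv^TB_T$ and $A\not\cong B_T$. The groups have cardinality $\aleph_1$. (They are also in "standard form", which we do not consider here.)

The introduction of [EFS] leaves open whether the analogue of the second result for $\aleph_1$-free groups is a theorem of ZFC + CH.

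### New results

**Theorem A.**

1. If $A,B$ are $\aleph_1$-separable of cardinality $\aleph_1$ and $A\equiv^{\omega\cdot2}B$, then a proper forcing that adds no reals makes them isomorphic. Hence PFA, and even its bounded form BPFA, implies $A\cong B$.
2. In ZFC, for every $\alpha<\omega\cdot2$ there is a non-free $\aleph_1$-separable group of cardinality $\aleph_1$ that is $\alpha$-equivalent to $\mathbb Z^{(\omega_1)}$.

**Theorem B.** If ZFC is consistent, then so is ZFC + GCH + "any two $\omega\cdot2$-equivalent $\aleph_1$-separable groups of cardinality $\aleph_1$ are isomorphic".

**Theorem C.** Assume CH. There is a strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with the following property. For every bounded tree $T$ there is a strongly $\aleph_1$-free group $B_T$ of cardinality $\aleph_1$ such that $A\equiv^TB_T$ but $A$ does not embed in $B_T$.

The last theorem uses the following principle, which is in the spirit of the parametrized diamonds of [MHD].

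> **(Coh)** There are $c_\delta\in\delta^\omega$, for $0<\delta<\omega_1$, such that whenever $\mathcal D_\nu$ ($\nu<\omega_1$) are dense subsets of the tree $\omega_1^{<\omega}$, for stationarily many $\delta$ the sequence $c_\delta$ has an initial segment in each $\mathcal D_\nu$ with $\nu<\delta$.

**Theorem D.** Under CH + (Coh), all the groups in Theorem C can be taken $\aleph_1$-separable. The hypothesis CH + (Coh) follows from $\diamondsuit$ and is consistent with $\neg\diamondsuit$.

Thus Theorem A is the optimal form of the classification theorem of [EFS], and Theorem C answers their question. Theorem D weakens the hypothesis of their non-structure theorem and improves non-isomorphism to non-embeddability. Theorem B shows that this hypothesis cannot be replaced by GCH.

Several techniques are borrowed. Meeting dense sets inside smaller elementary submodels is standard in Shelah's work on uniformization. Coding distinguished subgroups by a rigid system goes back to Corner, and obtaining rigidity from weak diamond goes back to Shelah and to Dugas and Göbel; see [EM]. Comparing trees with and without long branches comes from [HT]. Our linearization of trees resembles that of Przeździecki [P].

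**Notation.** In a torsion-free group, $U_*$ is the pure closure of a subgroup $U$, and $\mathbb QU=\mathbb Q\otimes U$. For a countable group $C$, let $\operatorname{rad}C$ be the intersection of the kernels of all homomorphisms $C\to\mathbb Z$. The quotient $C/\operatorname{rad}C$ is a countable subgroup of $\mathbb Z^\omega$, so it is free by the Baer–Specker theorem.

## 2. Forcing an isomorphism

In this section $A,B$ are $\aleph_1$-separable groups with universe $\omega_1$, and $A\equiv^{\omega\cdot2}B$. Let $\mathbb P(A,B)$, or just $\mathbb P$, be the set of isomorphisms from a countable direct summand of $A$ onto a countable direct summand of $B$, ordered by extension.

**Lemma 2.1.** Let $f:K\to L$ be in $\mathbb P$. Let $a_j\in A$, $b_j\in B$ and integers $m_j\ge1$ be given for $j<r$. Suppose that for every prime $p$:

- the family $(a_j:p\mid m_j)$ is $\mathbb F_p$-independent in $A/(K+pA)$;
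- the family $(b_j:p\mid m_j)$ is $\mathbb F_p$-independent in $B/(L+pB)$.

Then $f$ extends to some $f':K'\to L'$ in $\mathbb P$ with $a_j\in K'$, $b_j\in L'$ and $f'(a_j)-b_j\in m_jL'$ for all $j$.

*Proof.* Choose a countable summand $K'=K\oplus W$ of $A$ containing the $a_j$, with $W$ free of infinite rank. Choose distinct basis elements $w_j$ of $W$ that occur in none of the $a_k$. Put $\tilde a_j=a_j+m_jw_j$.

Suppose $\sum n_j\tilde a_j\in K+pK'$. The coefficient of $w_j$ shows that $p\mid n_j$ whenever $p\nmid m_j$. The hypothesis then gives $p\mid n_j$ for the remaining $j$. So the $\tilde a_j$ form a basis of a pure subgroup of $K'/K$, and they extend to a basis of $K'/K$.

Choose $L'$ and $\tilde b_j$ in the same way. Extend $f$ to an isomorphism $K'\to L'$ sending $\tilde a_j$ to $\tilde b_j$. ∎

Taking $m_j=1$ shows that any given elements can be added to the domain and range of a condition. So $\mathbb P$ adds an isomorphism $A\to B$.

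Fix a large regular $\theta$ and a countable $\mathcal M\prec H(\theta)$ containing $A,B$. Put $A_0=A\cap\mathcal M$ and $B_0=B\cap\mathcal M$. Each is the directed union of the countable summands that belong to $\mathcal M$.

Let $\tau\in\mathcal M$ be a winning strategy for $\exists$ in $\mathrm{EF}_{\omega\cdot2}(A,B)$, and let $x:\omega\to A_0\sqcup B_0$ be onto. If $\forall$ plays $x$ in the first $\omega$ rounds, all replies of $\tau$ lie in $\mathcal M$. These rounds therefore produce an isomorphism $h^\tau_x:A_0\to B_0$.

A *candidate* over $\mathcal M$ is a pair of abstract countable groups $C\supseteq A_0$ and $C'\supseteq B_0$ such that:

- **(C1)** If $\pi\in\mathcal M$ is a projection of $A$ onto a countable summand $K$, then $\pi|A_0$ extends to a homomorphism $C\to K$. The same holds for $B$ and $C'$.
- **(C2)** For all $\tau,x$ as above, $h_x^\tau$ extends to an isomorphism $C\to C'$.

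**Lemma 2.2.** There is a candidate $(A^\sharp,B^\sharp)$ consisting of direct summands of $A$ and $B$.

*Proof.* Choose countable summands $K\supseteq A_0$ and $L\supseteq B_0$. Define $A^\sharp/A_0=\operatorname{rad}(K/A_0)$ and $B^\sharp/B_0=\operatorname{rad}(L/B_0)$. Since $K/A^\sharp$ and $L/B^\sharp$ are free, $A^\sharp$ and $B^\sharp$ are summands. Condition (C1) holds by restricting $\pi$.

For (C2), let $\forall$ play $x$ and then list $K\sqcup L$ in the second block of $\omega$ rounds. This extends $h^\tau_x$ to an isomorphism $\tilde K\to\tilde L$ between countable subgroups containing $K$ and $L$. The group $\tilde K$ is the direct sum of $K$ and a free group, so $\operatorname{rad}(\tilde K/A_0)=A^\sharp/A_0$. Likewise $\operatorname{rad}(\tilde L/B_0)=B^\sharp/B_0$. Hence the isomorphism maps $A^\sharp$ onto $B^\sharp$. ∎

The next proposition is the main step for Theorems A(1) and B.

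**Proposition 2.3.** Let $(C_n,C_n')$, $n<\omega$, be candidates, and let $f_0\in\mathbb P\cap\mathcal M$. There is an $\mathcal M$-generic filter on $\mathbb P\cap\mathcal M$ that contains $f_0$ and whose union extends, for every $n$, to an isomorphism $C_n\to C'_n$.

*Proof.* Fix a winning strategy $\tau\in\mathcal M$.

**Step 1: amalgamation.** Let $C$ be the pushout of the $C_n$ over $A_0$, and let $C'$ be the pushout of the $C'_n$ over $B_0$. They contain the $C_n$ and the $C_n'$ respectively. By the universal property they satisfy (C1), and each $h_x^\tau$ extends to an isomorphism $H_x:C\to C'$ with $H_x[C_n]=C'_n$ for all $n$. Fix such an $H_x$ for each $x$.

**Step 2: Baire category.** Enumerate $C=\{c_k:k<\omega\}$ and $C'=\{c'_k:k<\omega\}$. The surjections are comeagre in the Polish space $(A_0\sqcup B_0)^\omega$. So we can choose nonmeagre sets of surjections $\Omega_0\supseteq\Omega_1\supseteq\cdots$ such that $H_x(c_k)$ and $H_x^{-1}(c'_k)$ are constant for $x\in\Omega_k$.

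Let $H(c_k)$ be the first of these constant values. Then $H:C\to C'$ is an isomorphism, whose inverse is given by the second constant values. It satisfies $H[A_0]=B_0$ and $H[C_n]=C'_n$.

**Step 3: passing to free groups.** Put $\bar C=C/\operatorname{rad}C$ and $\bar C'=C'/\operatorname{rad}C'$. These groups are free. We keep the names $H,H_x$ for the induced isomorphisms.

The homomorphisms in (C1) have free targets, so they factor through $\bar C$. It follows that $A_0$ embeds in $\bar C$, and that each countable summand $K\in\mathcal M$ of $A$ is a summand of $\bar C$. In particular $A_0$ is pure in $\bar C$. The same holds for $B_0$ and $\bar C'$.

By a *small model* we mean a countable $\mathcal M_1\prec H((2^{\aleph_0})^+)$ with $A,B,\tau\in\mathcal M_1\in\mathcal M$. We claim that for every finitely generated $F\le\bar C$ there is a finite sequence $s$ from $A_0\sqcup B_0$ such that, for all small models $\mathcal M_1\ni s$, all $z\in F$ and all $m\ge1$,
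$$z\in m\bar C+(A\cap\mathcal M_1)\iff Hz\in m\bar C'+(B\cap\mathcal M_1).\tag{1}$$

Choose $k$ such that $H_x|F=H|F$ for all $x\in\Omega_k$. Choose $s$ such that $\Omega_k$ is dense in the basic open set determined by $s$. Suppose $z=mc+a$ with $a\in A\cap\mathcal M_1$, and take $x\in\Omega_k$ extending $s^\frown a$. Then $Hz=mH_xc+h_x^\tau(a)$. The element $h_x^\tau(a)$ is the reply of $\tau$ to $s^\frown a$, so it lies in $\mathcal M_1$. The converse is symmetric.

**Step 4: approximations.** An *approximation* is an isomorphism $\varphi$ from a pure subgroup $K\oplus F$ of $\bar C$ onto a pure subgroup of $\bar C'$ such that:

- $\varphi|K\in\mathbb P\cap\mathcal M$;
- $F$ is finitely generated and $F\cap A_0=0$;
- $\varphi-H$ takes values in $B_0$.

For example, $f_0$ is an approximation with $F=0$.

*Claim.* Let $\varphi$ be an approximation, $c\in\bar C$, and $\mathcal D\in\mathcal M$ dense in $\mathbb P$. Then $\varphi$ extends to an approximation $\varphi'$ with domain $K'\oplus F'\ni c$ and $\varphi'|K'\in\mathcal D$.

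Write $f=\varphi|K:K\to L$. Put $F^+=F$ if $c\in(A_0+F)_*$, and $F^+=F\oplus\mathbb Zc$ otherwise. Then $F^+\cap A_0=0$, and $c\in(\mathbb Za+F^+)_*$ for some $a\in A_0$.

Choose a small model $\mathcal M_1$ containing $f$, $\mathcal D$, $a$, generators of $(\varphi-H)[F]$, and a sequence $s$ for which (1) holds on $F^+$. The groups $A_1=A\cap\mathcal M_1$ and $B_1=B\cap\mathcal M_1$ are pure in $A_0$ and $B_0$, hence in $\bar C$ and $\bar C'$. Put
$$Y=(A_1+F)_*,\qquad Y^+=(A_1+F^+)_*,\qquad Y'=(B_1+HF^+)_*.$$
Then $c\in Y^+$, $\varphi F\subseteq Y'$, $Y^+\cap A_0=A_1$ and $Y'\cap B_0=B_1$.

Some countable summand $K_1\in\mathcal M$ of $A$ contains $A_1$. The group $Y^+/A_1$ has finite rank and embeds in the free group $\bar C/K_1$. It is therefore finitely generated and free, and $Y/A_1$ is a summand of it. Write
$$Y=A_1\oplus Z,\qquad Y^+=A_1\oplus Z\oplus Z^+,\qquad F'=Z\oplus Z^+.$$

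Next we show that $HY^++B_0=Y'+B_0$. Let $y\in Y^+$, say $my=z+a_1$ with $z\in F^+$ and $a_1\in A_1$. By (1) there are $y'\in\bar C'$ and $b_1\in B_1$ with $my'=Hz+b_1$. Then $y'\in Y'$ and $m(Hy-y')\in B_0$, so $Hy-y'\in B_0$. The other inclusion is symmetric.

Thus $H$ induces an isomorphism $Y^+/A_1\to Y'/B_1$. Lift it to an injective homomorphism $\psi:F'\to Y'$. Then $\psi-H$ takes values in $B_0$, and $Y'=B_1\oplus\psi F'$.

The projection of $F$ to $Z$ is injective and its image has finite index. By the elementary divisor theorem, there is a basis $(z_j)_{j<r}$ of $Z$ such that $F$ has a basis $(m_jz_j+a_j)_{j<r}$, with $m_j\ge1$ and $a_j\in A_1$. We have
$$\varphi(m_jz_j+a_j)=m_j\psi(z_j)+b_j\qquad\text{for some }b_j\in Y'\cap B_0=B_1.$$

The hypotheses of Lemma 2.1 hold for these data. Indeed, suppose $\sum_{p\mid m_j}n_ja_j\in K+pA$. Since $A_0$ is pure in $A$, we get $\sum_{p\mid m_j}n_j(m_jz_j+a_j)\in K+p\bar C$. Purity of $K\oplus F$ now gives $p\mid n_j$. Purity of $L\oplus\varphi F$ gives the same conclusion for the $b_j$.

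Apply Lemma 2.1 inside $\mathcal M_1$, and extend further inside $\mathcal M_1$. We obtain $f':K'\to L'$ in $\mathcal D\cap\mathcal M_1$ that satisfies the conclusion of the lemma and whose domain contains the $A_1$-component of $c$. Note that $K'\subseteq A_1$ and $L'\subseteq B_1$. Define $\varphi'$ on $K'\oplus F'$ by
$$\varphi'|K'=f',\qquad \varphi'(z_j)=\psi(z_j)+\frac{b_j-f'(a_j)}{m_j},\qquad\varphi'|Z^+=\psi|Z^+.$$
Then $\varphi'$ extends $\varphi$ and is an isomorphism onto $L'\oplus\psi F'$. Its domain and range are pure in $Y^+$ and $Y'$, hence in $\bar C$ and $\bar C'$. Also $F'\cap A_0=0$, and $\varphi'-H$ takes values in $B_0$. This proves the claim.

**Step 5: conclusion.** Starting from $f_0$, apply the claim $\omega$ times, covering all elements of $\bar C$ and all dense sets in $\mathcal M$. Let $\Phi$ be the union of the approximations. Then $g=\Phi|A_0$ is the union of an $\mathcal M$-generic filter containing $f_0$. In particular, $g$ is an isomorphism $A_0\to B_0$.

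Let $d:C\to B_0$ be the quotient map $C\to\bar C$ followed by $\Phi-H$. The homomorphism $H+d:C\to C'$ extends $g$ and maps $C_n$ into $C_n'$. It induces the same isomorphism $C_n/A_0\to C_n'/B_0$ as $H$ does. By the five lemma, it restricts to an isomorphism $C_n\to C'_n$. ∎

## 3. Proofs of Theorems A(1) and B

**Proof of Theorem A(1).** Apply Proposition 2.3 to $(A^\sharp,B^\sharp)$. The resulting isomorphism $A^\sharp\to B^\sharp$ is a condition, and it extends every member of an $\mathcal M$-generic filter containing $f_0$. So $\mathbb P$ is proper and adds no reals.

A filter meeting $\aleph_1$ suitable dense sets yields an isomorphism, so PFA gives $A\cong B$. The statement $A\cong B$ is $\Sigma_1$ with parameters in $H(\omega_2)$. Hence BPFA suffices, by Bagaria's characterization of BPFA as absoluteness of such statements under proper forcing [B]. ∎

For Theorem B we recall Shelah's completeness systems ([S, V.5]; we follow the formulation in [GS, §1]). Let $\operatorname{Gen}(\mathcal M,\mathbb P,p)$ be the set of $\mathcal M$-generic filters on $\mathbb P\cap\mathcal M$ containing $p$. A *simple completeness system* is given by a second-order formula $\Psi$. It assigns to $(\mathcal M,p)$ the sets
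$$\mathcal G_X=\{G\in\operatorname{Gen}(\mathcal M,\mathbb P,p):(\mathcal M,\in,\mathbb P\cap\mathcal M)\models\Psi(G,X)\},\qquad X\subseteq\mathcal M.$$
It is a *2-completeness system* if any two of these sets intersect. The forcing is *complete* for the system if, for each $(\mathcal M,p)$, some $\mathcal G_X$ consists of filters whose members have a common extension in $\mathbb P$.

We use the following theorem of Shelah ([S, XVIII.2], in the form stated in [M, Theorem 1.1]).

**Iteration theorem.** A countable support iteration of proper forcings adds no reals provided that each iterand

- (a) is complete for a simple 2-completeness system, and
- (b) is proper in every proper forcing extension with the same reals.

**Lemma 3.1.** For $A,B$ as in Section 2, $\mathbb P(A,B)$ satisfies (a) and (b).

*Proof.* (a) Tag each condition with $(A,B)$, so that $A$ and $B$ are definable in $(\mathcal M,\in,\mathbb P\cap\mathcal M)$. A pair of countable groups extending $A_0,B_0$ can be coded by a subset of $\mathcal M$. Conditions (C1) and (C2) are second-order statements about the code. Indeed, they quantify only over elements of $\mathcal M$ and maps between countable sets, and "$\tau$ is winning" can be evaluated in $\mathcal M$.

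Let $\Psi(G,X)$ say: "if $X$ codes a candidate $(C,C')$, then $\bigcup G$ extends to an isomorphism $C\to C'$". By Proposition 2.3, even countably many of the sets $\mathcal G_X$ have a common element. A code for $(A^\sharp,B^\sharp)$ witnesses completeness.

(b) A proper extension with the same reals has no new countable sequences of ground-model elements. In such an extension $A,B$ remain $\aleph_1$-separable, and a winning strategy remains winning.

The poset $\mathbb P(A,B)$ is also unchanged. If $K$ is a subgroup of a countable summand $K_1$, then $K$ is a summand of the whole group exactly when it is a summand of $K_1$, and this is witnessed by a countable object. So the proof of Theorem A(1), applied in the extension, shows that $\mathbb P(A,B)$ is proper there. ∎

**Proof of Theorem B.** Over a model of GCH, form a countable support iteration of length $\omega_2$. At each stage a bookkeeping function supplies a pair $A,B$ of groups with universe $\omega_1$. If they are $\aleph_1$-separable and $\omega\cdot2$-equivalent at that stage, force with $\mathbb P(A,B)$. Otherwise force trivially.

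The iteration is proper, and it adds no reals by Lemma 3.1. Every iterand has size at most $\aleph_1$. By [S, III.4.1], the iteration is $\aleph_2$-c.c., and its proper initial segments have dense subsets of size at most $\aleph_1$. So cardinals and GCH are preserved, and every subset of $\omega_1$ appears at an intermediate stage. The usual bookkeeping ensures that every pair in the final model is considered cofinally often.

Suppose $A,B$ are $\aleph_1$-separable and $\omega\cdot2$-equivalent in the final model. By CH, a winning strategy and witnesses to separability are coded by a subset of $\omega_1$. So these properties hold at all sufficiently late stages, and at one such stage an isomorphism was added. ∎

## 4. Ladder groups and the optimality of $\omega\cdot2$

Let $J$ be the ring of 2-adic integers, and let $E$ be the club of nonzero countable multiples of $\omega^2$. Let $S$ be the free group on $\{x_\xi,y_\xi:\xi<\omega_1\}$, and let $X$ be the subgroup generated by the $x_\xi$. Write $S_\beta,X_\beta$ for the subgroups generated by the respective generators of index below $\beta$. We work inside $\prod_\xi Jx_\xi\times\prod_\xi Jy_\xi$.

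A *ladder datum* is a set $\Sigma$ together with, for each $\sigma\in\Sigma$:

- an ordinal $\delta_\sigma\in E$;
- a strictly increasing cofinal map $\eta_\sigma:\omega\to\delta_\sigma$;
- elements $a_{\sigma,k}\in X_{\delta_\sigma+\omega}$ for $k<\omega$.

We require that ladders with the same $\delta_\sigma$ have disjoint ranges. Thus there are only countably many ladders at each $\delta$, and any two ladders are almost disjoint. Put
$$z_{\sigma,m}=\sum_{k\ge m}2^{k-m}(y_{\eta_\sigma(k)}+a_{\sigma,k}),\qquad z_\sigma=z_{\sigma,0},$$
so that
$$z_{\sigma,m}=2z_{\sigma,m+1}+y_{\eta_\sigma(m)}+a_{\sigma,m}.\tag{2}$$

The *ladder group* $G$ is generated by $S$ and all the $z_{\sigma,m}$. By almost disjointness, no nontrivial integer combination of the $z_\sigma$ lies in $S$. Hence
$$G/S=\bigoplus_\sigma\mathbb Z[1/2]\,(z_\sigma+S).\tag{3}$$
For $\beta$ zero or a limit, let $G_\beta$ be generated by $S_\beta$ and the $z_{\sigma,m}$ with $\delta_\sigma<\beta$. These groups form a continuous chain, and the elements of $G_\beta$ are supported below $\beta$.

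Let $\mathrm{pr}_\beta$ be the projection onto the coordinates of index below $\beta$. Call the datum *escaping* if, for each $\sigma$ and each $\beta<\delta_\sigma$, we have $\mathrm{pr}_\beta(a_{\sigma,k})=0$ for all but finitely many $k$.

**Lemma 4.1.** The group $G$ is strongly $\aleph_1$-free. If the datum is escaping and $\beta\notin E$ is a limit, then $\mathrm{pr}_\beta$ retracts $G$ onto $G_\beta$. In that case $G$ is $\aleph_1$-separable.

*Proof.* Let $\beta\notin E$ be zero or a limit, and let $\gamma>\beta$ be a countable limit. There are countably many $\sigma$ with $\beta<\delta_\sigma<\gamma$. For these, choose $m_\sigma$ so that the tails $\{\eta_\sigma(m):m\ge m_\sigma\}$ are pairwise disjoint and lie above $\beta$. Consider:

- the $x_\xi$ with $\beta\le\xi<\gamma$;
- the $y_\xi$ with $\beta\le\xi<\gamma$ and $\xi$ in no tail;
- the $z_{\sigma,m}$ for these $\sigma$ and $m\ge m_\sigma$.

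By (2), these elements generate $G_\gamma$ modulo $G_\beta$. They are also independent modulo $G_\beta$. If a combination involves some $z_{\sigma,m}$, take the least such $m$ for this $\sigma$; then its $y_{\eta_\sigma(m)}$-coordinate is nonzero. If it involves none, independence is clear. So $G_\gamma/G_\beta$ is free, which proves the first assertion.

In the escaping case, $\mathrm{pr}_\beta$ fixes $z_{\sigma,m}$ if $\delta_\sigma<\beta$, and sends it into $S_\beta$ otherwise. ∎

**Proof of Theorem A(2).** It suffices to treat $\alpha=\omega+n$ with $n\ge1$. Choose $\lambda_j=\sum_kd_{j,k}2^k\in J$ for $j<n$, with digits $d_{j,k}\in\{0,1\}$, such that $1,\lambda_0,\dots,\lambda_{n-1}$ are linearly independent over $\mathbb Q$. Use one ladder at each $\delta\in E$, with
$$a_{\delta,k}=\sum_{j<n}d_{j,k}x_{\delta+j}.$$
This datum is escaping, so $G$ is $\aleph_1$-separable.

Fix $\delta\in E$. Let $R_m\le G/G_\delta$ be the free group on the cosets of $z_{\delta,m},x_\delta,\dots,x_{\delta+n-1}$. By (2), $R_m$ has index 2 in $R_{m+1}$. So $R=\bigcup_mR_m$ has rank $n+1$ and is not free.

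The group $G_{\delta+\omega}/G_\delta$ is the direct sum of $R$ and a free group. By Lemma 4.1, $G/G_\delta$ is therefore the direct sum of $R$ and an $\aleph_1$-free group. If $G$ were free, $G/G_\delta$ would be free for club many $\delta$. Hence $G$ is not free.

We next show that every subgroup of $R$ of rank at most $n$ is finitely generated. (This is the classical argument for groups of Pontryagin type.) Such a subgroup lies in the kernel of a nonzero homomorphism $\ell:R\to\mathbb Q$, which we may take to be integer-valued on $R_0$. In $J$,
$$2^m\ell(z_{\delta,m})\longrightarrow \ell(z_{\delta,0})-\sum_{j<n}\lambda_j\ell(x_{\delta+j})\ne0.$$
So $\ell(z_{\delta,m})$ has negative 2-adic valuation for all large $m$. Each element of $R_m\setminus R_{m-1}$ has an odd coefficient at $z_{\delta,m}$. For large $m$, such an element is therefore not in $\ker\ell$. Hence $\ker\ell$ lies in some $R_m$.

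It follows that every subgroup of $G/G_\delta$ of rank at most $n$ is finitely generated and free.

We now describe a winning strategy for $\exists$ in $\mathrm{EF}_{\omega+n}(G,\mathbb Z^{(\omega_1)})$. In the first $\omega$ rounds she answers according to an increasing sequence of isomorphisms between finitely generated pure subgroups. This is possible because both groups are $\aleph_1$-free: adjoining a new element and taking the pure closure adds a direct summand $\mathbb Z$.

After round $k$ she chooses $\delta_k\in E$, above her earlier choices, so that her current domain and range lie in $G_{\delta_k}$ and $\mathbb Z^{(\delta_k)}$. By bookkeeping, she later includes all elements of these two countable groups. After $\omega$ rounds she has an isomorphism $G_\delta\to\mathbb Z^{(\delta)}$, where $\delta=\sup_k\delta_k\in E$.

In the last $n$ rounds she continues to adjoin elements and take pure closures. The rank over $G_\delta$ never exceeds $n$. So each new element again adds just a summand $\mathbb Z$, and she can extend her isomorphism. ∎

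## 5. Rigid ladder groups

Suppose now that each $\sigma\in\Sigma$ also has an *index* $i(\sigma)<\omega_1$. Let $G^i$ be generated by $S$ and the $z_{\sigma,m}$ with $i(\sigma)=i$. For a free group $N$ of rank $\aleph_1$ and a family $\mathbf D=(D_i)_{i<\omega_1}$ of direct summands of $N$, put
$$\mathbb G(N,\mathbf D)=N\otimes S+\sum_iD_i\otimes G^i\ \subseteq\ N\otimes G.$$

**Lemma 5.1.** The group $\mathbb G(N,\mathbf D)$ is strongly $\aleph_1$-free of cardinality $\aleph_1$. It is $\aleph_1$-separable if the datum is escaping.

*Proof.* Strong $\aleph_1$-freeness passes to direct sums and to subgroups, which gives the first assertion.

Suppose the datum is escaping and $\beta\notin E$ is a limit. Then $\mathrm{id}\otimes\mathrm{pr}_\beta$ retracts $\mathbb G(N,\mathbf D)$ onto
$$\mathbb G_\beta=N\otimes S_\beta+\sum_{\delta_\sigma<\beta,\ m<\omega}D_{i(\sigma)}\otimes z_{\sigma,m}.$$
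Every countable subset lies in some such $\mathbb G_\beta$, so it suffices to show that $\mathbb G_\beta$ is free.

Write $N=D_i\oplus D_i^c$. Choose pairwise disjoint tails, starting at $m_\sigma$, of the ladders with $\delta_\sigma<\beta$. Then $\mathbb G_\beta$ is the direct sum of the following free groups:

- $N\otimes X_\beta$;
- $N\otimes y_\xi$, for $\xi<\beta$ in no tail;
- $D_{i(\sigma)}\otimes z_{\sigma,m}$ and $D^c_{i(\sigma)}\otimes y_{\eta_\sigma(m)}$, for $\delta_\sigma<\beta$ and $m\ge m_\sigma$.

They generate by (2). For directness, suppose a sum of elements of these groups has a nonzero term $d\otimes z_{\sigma,m}$, with $m$ least for this $\sigma$. Its $y_{\eta_\sigma(m)}$-coordinate lies in $d+D^c_{i(\sigma)}$, so it is nonzero. The remaining summands have disjoint supports. ∎

Call an indexed datum *rigid* if it has the following property.

> **(R)** For all $N$, $\mathbf D$ and $i$, and every homomorphism $h:G^i\to\mathbb G(N,\mathbf D)$, there is $n\in\mathbb QD_i$ such that $h(x_\xi)=n\otimes x_\xi$ for all but countably many $\xi$.

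**Proposition 5.2.**

1. If $2^{\aleph_0}<2^{\aleph_1}$, there is a rigid datum.
2. If (Coh) holds, there is an escaping rigid datum.

*Proof.* Both constructions will satisfy $a_{\sigma,k}\in X_{\delta_\sigma}$. We begin with an observation about any such datum.

Identify $N$ with $\mathbb Z^{(\omega_1)}$ and put $N_\delta=\mathbb Z^{(\delta)}$. Regard the elements of $\mathbb Q(N\otimes G)$ as matrices of 2-adic numbers. Given $h$ as in (R), call $\delta\in E$ *closed* if $h[S_\delta]\subseteq N_\delta\otimes G_\delta$. The closed ordinals form a club.

Suppose $\delta_\sigma=\delta$ is closed and $i(\sigma)=i$. By (2),
$$h(z_\sigma)=\sum_k2^kh(y_{\eta_\sigma(k)}+a_{\sigma,k}),\tag{4}$$
with entrywise convergence. So every entry of $h(z_\sigma)$ with an index $\ge\delta$ vanishes.

By (3), $h(z_\sigma)$ is an element of $\mathbb Q(N\otimes S)$ plus a finite sum $\sum_\tau n_\tau\otimes z_\tau$ with $n_\tau\in\mathbb QD_{i(\tau)}$. For large $k$, its $y_{\eta_\tau(k)}$-coordinate is $2^kn_\tau$. Hence $n_\tau\in\mathbb QN_\delta$, and $n_\tau=0$ if $\delta_\tau>\delta$. We conclude that
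$$h(z_\sigma)=t+\sum_{\delta_\tau=\delta}n_\tau\otimes z_\tau,\qquad t\in\mathbb Q(N_\delta\otimes G_\delta),\quad n_\tau\in\mathbb QN_\delta\cap\mathbb QD_{i(\tau)},\tag{5}$$
where the sum is finite.

**Part 1.** Weak diamond on a set $E'\subseteq\omega_1$ says: for every $F:2^{<\omega_1}\to2$ there is $g:\omega_1\to2$ such that, for each $f\in2^{\omega_1}$, we have $F(f|\delta)=g(\delta)$ for stationarily many $\delta\in E'$. By Devlin and Shelah [DS], if $2^{\aleph_0}<2^{\aleph_1}$ then the sets on which it fails form a proper normal ideal. By Ulam's theorem there are pairwise disjoint sets $E_{i,u}\subseteq E$, for $i<\omega_1$ and $u\in X$, on each of which it holds.

For each $\delta\in E$ fix a ladder $\eta_\delta$ and put $w_\delta=\sum_k2^ky_{\eta_\delta(k)}$. Recursively choose $\lambda_\delta=\sum_kd_{\delta,k}2^k\in J$ outside the countable field $\Bbbk_\delta=\mathbb Q(\lambda_\gamma:\gamma\in E\cap\delta)$.

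A homomorphism $h$ from $S$ to the group of matrices over $J$ is an array of 2-adic integers indexed by triples of basis elements. Use a fixed bijection to code such arrays by functions $f\in2^{\omega_1}$. For club many $\delta$, the restriction $f|\delta$ codes the part of the array with all indices below $\delta$. For these $\delta$, put $F(f|\delta)=1$ exactly when all entries of
$$\hat h(w_\delta):=\sum_k2^kh(y_{\eta_\delta(k)}),$$
as computed from that part, lie in $\Bbbk_\delta$. Put $F=0$ elsewhere. Let $g_{i,u}$ be given by weak diamond on $E_{i,u}$.

For $\delta\in E_{i,u}$ with $u\in X_\delta$, use the single ladder $\eta_\delta$, with index $i$ and $a_{\delta,k}=g_{i,u}(\delta)d_{\delta,k}u$. Thus
$$z_\delta=w_\delta+g_{i,u}(\delta)\lambda_\delta u.$$
There are no other ladders. All coordinates of elements of $G_\delta$ lie in $\Bbbk_\delta$.

Let $h$ be as in (R), let $f$ code $h|S$, and let $u\in X$. Choose a closed $\delta\in E_{i,u}$ in the coding club, with $u\in X_\delta$ and $F(f|\delta)=g_{i,u}(\delta)$.

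If this common value were 0, then $z_\delta=w_\delta$. By (4) and (5), all entries of $\hat h(w_\delta)$ would lie in $\Bbbk_\delta$, giving $F(f|\delta)=1$. So the common value is 1. Now (4) and (5) give
$$\lambda_\delta\,(h(u)-n_u\otimes u)=t+n_u\otimes w_\delta-\hat h(w_\delta)$$
for some $n_u\in\mathbb QD_i$. Both the right side and $h(u)-n_u\otimes u$ have all their entries in $\Bbbk_\delta$. Since $\lambda_\delta\notin\Bbbk_\delta$, we get $h(u)=n_u\otimes u$.

Applying this to $x_\xi$, $x_\zeta$ and $x_\xi+x_\zeta$ shows that $n_{x_\xi}$ does not depend on $\xi$. This proves (R).

**Part 2.** Let $\mathbb S$ be the tree of finite sequences of triples $(i_m,\xi_m,\varepsilon_m)\in\omega_1\times\omega_1\times2$ in which the $\xi_m$ strictly increase. This tree is isomorphic to $\omega_1^{<\omega}$. For club many $\delta$, a fixed isomorphism maps $\delta^{<\omega}$ onto the nodes whose ordinals are all below $\delta$. Use this isomorphism to regard the $c_\delta$ of (Coh) as branches of $\mathbb S$.

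Call $\delta\in E$ *active* if, in $c_\delta$, the $\xi_m$ have supremum $\delta$ and each $j<\delta$ occurs infinitely often as a first coordinate. By adding dense sets and intersecting with a club, we may always require the ordinals supplied by (Coh) to be active.

Let $\delta$ be active and $j<\delta$. List the terms of $c_\delta$ with first coordinate $j$ as $(j,\zeta_k,e_k)$, $k<\omega$. Introduce a ladder $\sigma=(\delta,j)$ of index $j$, with $\eta_\sigma(k)=\zeta_k$ and $a_{\sigma,k}=e_kx_{\zeta_k}$. This defines an escaping datum.

For a finite $s\in\mathbb S$, list its terms with first coordinate $j$ in the same way. Let $\ell_j(s)$ be their number, and put
$$z_j^s=\sum_{k<\ell_j(s)}2^k(y_{\zeta_k}+e_kx_{\zeta_k}).$$
If $s$ is an initial segment of $c_\delta$, then
$$z_{(\delta,j)}-z^s_j\in2^{\ell_j(s)}G^j.\tag{6}$$

Let $h:G^i\to\mathbb G(N,\mathbf D)$ be given. Consider tuples $q=(r,t,(n_j)_{j\in w})$, where $r\ge1$ is an integer, $t\in N\otimes G$, $w\subseteq\omega_1$ is finite with $i\in w$, and $n_j\in N$. Call $q$ *bad* if $rh(x_\xi)\ne n_i\otimes x_\xi$ for uncountably many $\xi$. Put
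$$\Delta_q(s)=rh(z_i^s)-t-\sum_{j\in w}n_j\otimes z_j^s.$$
Let $\mathcal D_q$ be the set of $s$ such that $\Delta_q(s)\notin2^k(N\otimes G)$ for some $k\le\min_{j\in w}\ell_j(s)$.

If $q$ is bad, then $\mathcal D_q$ is dense. Given $s$, choose $\xi$ above its ordinals such that
$$v=2^{\ell_i(s)}\bigl(rh(x_\xi)-n_i\otimes x_\xi\bigr)\ne0.$$
Choose $k$ with $v\notin2^k(N\otimes G)$. Extend $s^\frown(i,\xi,0)$ and $s^\frown(i,\xi,1)$ by the same further terms, until $\ell_j\ge k$ for all $j\in w$. The two resulting values of $\Delta_q$ differ by $v$, so one of the two extensions is in $\mathcal D_q$.

The tuples with $t\in N_\delta\otimes G_\delta$, $w\subseteq\delta$ and all $n_j\in N_\delta$ form a continuous chain of countable sets as $\delta$ ranges over $E$. So (Coh) gives a closed active $\delta>i$ such that $c_\delta$ meets $\mathcal D_q$ for every bad tuple of this form.

Clear denominators in (5) for $\sigma=(\delta,i)$. This gives a tuple $q$ of this form, with $n_i\in\mathbb QD_i$ and
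$$rh(z_{(\delta,i)})=t+\sum_{j\in w}n_j\otimes z_{(\delta,j)}.$$
By (6), no initial segment of $c_\delta$ lies in $\mathcal D_q$. Hence $q$ is not bad, and $n_i/r$ witnesses (R). ∎

## 6. Two inverse systems

Assume CH. For $\alpha<\omega_1$, let $W_\alpha$ be the set of pairs $(s,a)$ with $s:\alpha\to\omega_1$ and $a\subseteq\alpha$ finite. For $\beta\le\alpha$, define the restriction $(s,a)|\beta=(s|\beta,a\cap\beta)$.

Put $U_\alpha=\omega\times(W_\alpha)^{<\omega}$. Restriction acts on $U_\alpha$ by fixing the first coordinate and restricting each term of the second. Let $M_\alpha$ be the free group on $U_\alpha$. Restriction induces homomorphisms $\rho_{\beta\alpha}:M_\alpha\to M_\beta$.

A *thread* in such an inverse system is a sequence $(m_\alpha)_{\alpha<\omega_1}$ with $\rho_{\beta\alpha}m_\alpha=m_\beta$ for all $\beta\le\alpha$. The basis elements $(0,\langle\rangle)$ form a thread of nonzero elements in $(M_\alpha)$.

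Now fix a bounded tree $T$. Partially order
$$P=\{(t,\gamma,\xi):t\in T,\ \xi<\gamma<\omega_1\}$$
by putting $(t,\gamma,\xi)<_P(t',\gamma',\xi')$ if either $t<_Tt'$, or $(t,\gamma)=(t',\gamma')$ and $\xi<\xi'$. Then $|P|=\aleph_1$, and $P$ has no strictly increasing $\omega_1$-sequence. Identify the underlying set of $P$ with $\omega_1$.

Call $(s,a)\in W_\alpha$ *legal* if $s(\xi)<_Ps(\zeta)$ whenever $\xi<\zeta<\alpha$ and $a\cap(\xi,\zeta]=\emptyset$. Let $V_\alpha$ be the set of legal pairs. Restrictions of legal pairs are legal. A pair of limit length is legal if all its proper restrictions are.

Let $N_\alpha$ be the free group on $V_\alpha\times U_\alpha$, with maps $\rho_{\beta\alpha}$ again induced by restriction. By CH, all the $M_\alpha$ and $N_\alpha$ have rank at most $\aleph_1$.

**Lemma 6.1.** The only thread in $(\mathbb QN_\alpha)_{\alpha<\omega_1}$ is zero.

*Proof.* Let $(n_\alpha)$ be a nonzero thread. The finite number $|\operatorname{supp}n_\alpha|$ is nondecreasing in $\alpha$, so it is eventually a positive constant. From that point on, restriction maps the supports bijectively onto each other.

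Following one element of the support gives a coherent sequence $(s_\alpha,a_\alpha)\in V_\alpha$ for all large $\alpha$. The finite sets $a_\alpha$ increase, so they stabilize. Then $\bigcup s_\alpha$ is strictly increasing in $P$ on a tail of $\omega_1$, a contradiction. ∎

**Lemma 6.2.** For every $\gamma<\omega_1$ and every strictly increasing $b:\gamma\to P$, there are isomorphisms $\theta^b_\alpha:M_\alpha\to N_\alpha$, for $\alpha\le\gamma$, that commute with restrictions. Moreover, $\theta_\alpha^b$ depends only on $b|\alpha$.

*Proof.* We first define retractions $r_\alpha:W_\alpha\to V_\alpha$. Given $w=(s,a)$, let $\beta\le\alpha$ be largest such that $w|\beta$ is legal. If $\beta=\alpha$, put $r_\alpha(w)=w$. Otherwise put
$$r_\alpha(w)=\bigl(s|\beta\cup b|[\beta,\alpha),\ (a\cap\beta)\cup\{\beta\}\bigr),$$
which is legal.

These maps commute with restriction to any $\alpha'\le\alpha$. If $\alpha'\le\beta$, both composites give $w|\alpha'$. If $\alpha'>\beta$, the longest legal restriction of $w|\alpha'$ still has length $\beta$.

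Define homomorphisms on basis elements as follows:

- $e:M_\alpha\to N_\alpha$ sends $u$ to $((b|\alpha,\emptyset),u)$;
- $p:N_\alpha\to M_\alpha$ sends $(v,u)$ to $u$;
- $e':N_\alpha\to M_\alpha$ sends $(v,(k,\bar w))$ to $(k,v^\frown\bar w)$;
- $p':M_\alpha\to N_\alpha$ sends $(k,w^\frown\bar w)$ to $(r_\alpha(w),(k,\bar w))$, and sends $(k,\langle\rangle)$ to $0$.

All four commute with restrictions and depend only on $b|\alpha$. Also $pe=\mathrm{id}$ and $p'e'=\mathrm{id}$. They therefore give canonical decompositions
$$N_\alpha\cong M_\alpha\oplus\ker p,\qquad M_\alpha\cong N_\alpha\oplus\ker p'.$$

A fixed bijection $\omega\to\omega\sqcup\omega$ gives $M_\alpha\cong M_\alpha\oplus M_\alpha$ and $N_\alpha\cong N_\alpha\oplus N_\alpha$. As in Pełczyński's decomposition method, let $\theta^b_\alpha$ be the composite
$$M_\alpha\cong N_\alpha\oplus N_\alpha\oplus\ker p'\cong N_\alpha\oplus M_\alpha\cong M_\alpha\oplus M_\alpha\oplus\ker p\cong N_\alpha.$$
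Each step commutes with restrictions and depends only on $b|\alpha$. ∎

## 7. Proofs of Theorems C and D

**The groups.** Assume CH, and fix a rigid datum from Proposition 5.2. If (Coh) holds, take it to be escaping. Identify its index set $\omega_1$ with $\{(\beta,\alpha):\beta\le\alpha<\omega_1\}$.

Put $M=\bigoplus_\alpha M_\alpha$, and define
$$D_{(\alpha,\alpha)}=M_\alpha,\qquad D_{(\beta,\alpha)}=\{m+\rho_{\beta\alpha}m:m\in M_\alpha\}\quad(\beta<\alpha).$$
Each of these is a summand of $M$, with complement $\bigoplus_{\gamma\ne\alpha}M_\gamma$. Given a bounded tree $T$, define $N=\bigoplus_\alpha N_\alpha$ and summands $D'_{(\beta,\alpha)}$ in the same way. Let
$$A=\mathbb G(M,\mathbf D),\qquad B_T=\mathbb G(N,\mathbf D').$$
The group $A$ does not depend on $T$. By Lemma 5.1, both groups are strongly $\aleph_1$-free of cardinality $\aleph_1$, and under (Coh) they are $\aleph_1$-separable.

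**The groups are $T$-equivalent.** For $\gamma<\omega_1$, put
$$A^\gamma=\sum_{\beta\le\alpha\le\gamma}D_{(\beta,\alpha)}\otimes G^{(\beta,\alpha)},$$
and define $B^\gamma$ similarly. These form increasing chains with unions $A$ and $B_T$.

Let $b:\gamma\to P$ be strictly increasing. By Lemma 6.2, $\bigoplus_{\alpha\le\gamma}\theta^b_\alpha$ maps $D_{(\beta,\alpha)}$ onto $D'_{(\beta,\alpha)}$ whenever $\beta\le\alpha\le\gamma$. Tensoring with $\mathrm{id}_G$ and restricting gives an isomorphism $\Theta^b:A^\gamma\to B^\gamma$. If $b'$ extends $b$, then $\Theta^{b'}$ extends $\Theta^b$.

Player $\exists$ maintains a strictly increasing $b:\gamma\to P$ whose terms have first coordinates among the nodes already played. She starts with the empty sequence and takes unions at limit rounds.

Suppose $\forall$ plays a node $t$ and a group element. She chooses a countable $\gamma'>\gamma$ such that the element lies in $A^{\gamma'}$ or $B^{\gamma'}$. She extends $b$ by setting $b(\xi)=(t,\gamma',\xi)$ for $\gamma\le\xi<\gamma'$. Then she answers using $\Theta^b$ or its inverse.

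Every play is countable, so she can always continue. Her answers agree with the union of an increasing chain of isomorphisms between subgroups. Hence she wins.

**There is no embedding.** Let $\varphi:A\to B_T$ be a homomorphism. For $m\in D_i$, apply (R) to the map $G^i\to B_T$ given by $g\mapsto\varphi(m\otimes g)$. Since the $D_i$ generate $M$, every $m\in M$ has a unique $\psi(m)\in\mathbb QN$ such that
$$\varphi(m\otimes x_\xi)=\psi(m)\otimes x_\xi\quad\text{for all but countably many }\xi.$$
By uniqueness, $\psi$ is additive and $\psi[D_i]\subseteq\mathbb QD_i'$ for all $i$.

The indices $(\alpha,\alpha)$ give $\psi[M_\alpha]\subseteq\mathbb QN_\alpha$. The indices $(\beta,\alpha)$ then give $\psi\rho_{\beta\alpha}=\rho_{\beta\alpha}\psi$ on $M_\alpha$. So $\psi$ sends the thread $m_\alpha=(0,\langle\rangle)$ to a thread in $(\mathbb QN_\alpha)$, which is zero by Lemma 6.1.

Therefore $\varphi(m_0\otimes x_\xi)=0$ for some $\xi$, and $\varphi$ is not injective. This proves Theorem C and the first assertion of Theorem D.

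**CH + (Coh) is strictly weaker than $\diamondsuit$.** Assume $\diamondsuit$, so that CH holds. Use $\diamondsuit$ to guess the sequences $(\mathcal D_\nu\cap\delta^{<\omega})_{\nu<\delta}$. Whenever the guess consists of dense subsets of $\delta^{<\omega}$, choose $c_\delta$ meeting them all. The true restrictions are dense for club many $\delta$, so (Coh) follows.

For strictness, start with the model of Theorem B. There $\diamondsuit$ fails, by what we have just proved. Force with the finite support product of the trees $\delta^{<\omega}$, for $0<\delta<\omega_1$, and let $c_\delta$ be the generic branches. This forcing is c.c.c. and has size $\aleph_1$, so it preserves CH.

Given names for dense sets $\mathcal D_\nu$, fix for each $\nu$ and each node $s$ a name for an extension of $s$ in $\mathcal D_\nu$. By the c.c.c., each such name can be taken to depend on countably many coordinates and to have countably many possible values. So for club many $\delta$, every $\mathcal D_\nu$ with $\nu<\delta$ contains a dense subset of $\delta^{<\omega}$ that is added by the coordinates below $\delta$. The generic branch $c_\delta$ meets these sets. Hence (Coh) holds in the extension.

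Finally, c.c.c. forcing cannot create $\diamondsuit$, by an argument of Kunen [K]. Given a name for a $\diamondsuit$-sequence, the countable sets of possible ground-model values of its terms would form a $\diamondsuit^-$-sequence in the ground model, and $\diamondsuit^-$ implies $\diamondsuit$. So $\diamondsuit$ fails in the extension. This completes the proof of Theorem D. ∎

## References

- **[B]** J. Bagaria, Bounded forcing axioms as principles of generic absoluteness, *Arch. Math. Logic* 39 (2000), 393–401.
- **[DS]** K. Devlin and S. Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, *Israel J. Math.* 29 (1978), 239–247.
- **[EFS]** P. Eklof, M. Foreman and S. Shelah, On invariants for $\omega_1$-separable groups, *Trans. Amer. Math. Soc.* 347 (1995), 4385–4402. Theorem numbers refer to arXiv:math/9501223.
- **[EM]** P. Eklof and A. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
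- **[GS]** M. Golshani and S. Shelah, NNR revisited, arXiv:math/0003115.
- **[HT]** T. Hyttinen and H. Tuuri, Constructing strongly equivalent nonisomorphic models for unstable theories, *Ann. Pure Appl. Logic* 52 (1991), 203–248.
- **[K]** K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
- **[M]** J. T. Moore, Forcing axioms and the continuum hypothesis. Part II: transcending $\omega_1$-sequences of real numbers, *Acta Math.* 210 (2013), 173–183; arXiv:1110.5037.
- **[MHD]** J. T. Moore, M. Hrušák and M. Džamonja, Parametrized $\diamondsuit$ principles, *Trans. Amer. Math. Soc.* 356 (2004), 2281–2306.
- **[MO]** A. Mekler and J. Oikkonen, Abelian $p$-groups with no invariants, *J. Pure Appl. Algebra* 87 (1993), 51–59.
- **[P]** A. Przeździecki, An almost full embedding of the category of graphs into the category of abelian groups, *Adv. Math.* 257 (2014), 527–545.
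- **[S]** S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.
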